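\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Cyc{\mathrm{Cyc}}
\def\supp{\mathrm{supp}\,}
\def\grp#1{\langle{#1}\rangle}
\def\rev#1{{#1}^{\mathrm{rev}}}
\def\tH{\widetilde{H}}
\def\hd{\widehat{d}}

\begin{document}
\title[SSGP topologies on free groups of all ranks]
{SSGP topologies on free groups of all ranks and on acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-abelian free group, of finite or infinite rank, carries a bi-invariant metric with the following property: for each $k\ge2$, every element is a product of $k$ elements whose cyclic subgroups lie in the ball of radius $1/k$ about the identity. The resulting topological group has the algebraic small subgroup generating property (ASSGP), and it is also topologically simple and extremely amenable. This answers two questions of Shakhmatov and Ya\~nez. More generally, an acylindrically hyperbolic group of any cardinality admits an SSGP group topology if and only if its finite radical is central, and then it admits a bi-invariant ASSGP metric. We also exhibit a group which has an ASSGP group topology but no metrizable SSGP group topology.
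\end{abstract}

\maketitle

\section{Introduction}

All group topologies in this paper are Hausdorff, and $e$ stands for the identity of a group. If $A$ is a subset of a group $G$, then $\grp{A}$ is the subgroup generated by $A$, and
$$
\Cyc(A)=\{x\in G:\grp{x}\subseteq A\}.
$$

\begin{definition}
A topological group $G$ is \emph{SSGP} if $\grp{\Cyc(U)}$ is dense in $G$ for each neighbourhood $U$ of $e$. It is \emph{ASSGP} if $\grp{\Cyc(U)}=G$ for each such $U$.
\end{definition}

The letters abbreviate the (algebraic) small subgroup generating property. The first notion is due to Gould \cite{G}. The second goes back to Dierolf and Warken \cite{DW} and received its name in \cite{SY}.

A topological group is \emph{minimally almost periodic} if it has no non-trivial continuous homomorphism to a compact group, and \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. It is \emph{topologically simple} if all its non-trivial normal subgroups are dense. The following implications are well known; see \cite{CG,Y}.
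\begin{equation}\label{eq:implications}
\text{ASSGP}\Longrightarrow\text{SSGP}\Longrightarrow\text{minimally almost periodic}\Longleftarrow\text{extremely amenable}.
\end{equation}

\begin{question}[Comfort and Gould {\cite[Question 5.2]{CG}}]\label{q:CG}
Which groups can be given an SSGP group topology?
\end{question}

The abelian case was settled in \cite{DS,SYab}. Shakhmatov and Ya\~nez \cite[Theorems 2.2 and 2.3]{SY} then proved that a free group of infinite rank has an ASSGP group topology, which is metrizable when the rank is countable. They asked whether free groups of finite rank at least two have an ASSGP or an SSGP topology, and whether metrizability can be achieved in uncountable rank \cite[Questions 11.1 and 11.2]{SY}. Recently Ya\~nez \cite{Y} showed that the free group of countably infinite rank has a metrizable ASSGP topology which is topologically simple; in his topology every non-trivial conjugacy class is dense. Both constructions keep adjoining unused free generators, so they do not apply in finite rank.

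We answer both questions, and we solve Question~\ref{q:CG} for all acylindrically hyperbolic groups.

\section{Results}

\begin{theorem}\label{thm:free}
Every non-abelian free group, of finite or infinite rank, admits a bi-invariant metric whose topology is ASSGP, topologically simple and extremely amenable.
\end{theorem}

Since $\Z$ has no SSGP topology \cite[Corollary 3.14]{CG}, rank one is the only exception. The metric cannot be complete, because a completely metrizable group topology on a free group is discrete \cite{Dud}.

We deduce Theorem~\ref{thm:free} from a more precise and more general statement. By a \emph{norm} on a group $G$ we mean a function $\|\cdot\|:G\to[0,\infty)$ which vanishes only at $e$, satisfies $\|e\|=0$, $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$, and is such that the metric $\|x^{-1}y\|$ induces a group topology. A norm is \emph{invariant} if it is constant on conjugacy classes, that is, if this metric is bi-invariant.

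Acylindrically hyperbolic groups are recalled in Section~\ref{sec:AH}. Each such group $G$ has a largest finite normal subgroup $K(G)$, its \emph{finite radical}. Examples with trivial finite radical include non-abelian free groups, non-cyclic torsion-free hyperbolic groups, free products of two non-trivial groups other than $\Z/2*\Z/2$, and $\mathrm{Out}(F_n)$ for $n\ge3$; see \cite{HO2,O}.

\begin{theorem}\label{thm:main}
Let $Z$ be a central subgroup of a group $G$. Assume that $G/Z$ is acylindrically hyperbolic with trivial finite radical and that $|Z|\le|G/Z|$. Then $G$ has an invariant norm, with maximal value $1$, such that:
\begin{itemize}
\item[(A)] for every $g\in G$, every integer $k\ge2$ and every normal subgroup $N\not\subseteq Z$ of $G$, there are $g_1,\dots,g_{k-1}\in N$ and $g_k\in G$ with
$$
g=g_1g_2\cdots g_k\quad\text{and}\quad\|g_j^m\|\le 1/k\ \text{ for all }j=1,\dots,k\text{ and }m\in\Z;
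$$
\item[(B)] $G$ is extremely amenable.
\end{itemize}
In particular, $G$ is ASSGP, and each normal subgroup of $G$ not contained in $Z$ is dense.
\end{theorem}

The number of factors in (A) is the least possible, since an element of norm $1$ is not a product of fewer than $k$ elements of norm at most $1/k$.

A non-trivial group with an invariant norm has no dense conjugacy class. If invariance is dropped, then the property obtained in \cite{Y} can be had in every rank as well.

\begin{theorem}\label{thm:conj}
An acylindrically hyperbolic group $G$ with trivial finite radical has a norm which satisfies \textup{(A)} and \textup{(B)} with $Z=\{e\}$, and also:
\begin{itemize}
\item[(C)] if $g,g'\in G$ have the same order, then $g'$ is in the closure of the conjugacy class of $g$.
\end{itemize}
If $G$ is torsion-free, then all its non-trivial conjugacy classes are dense.
\end{theorem}

\begin{corollary}\label{cor:class}
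For an acylindrically hyperbolic group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $K(G)$ is central in $G$;
\item[(ii)] $G$ admits a bi-invariant metric which makes it ASSGP and extremely amenable;
\item[(iii)] $G$ admits an SSGP group topology;
\item[(iv)] $G$ admits an extremely amenable group topology;
\item[(v)] $G$ admits a minimally almost periodic group topology.
\end{itemize}
\end{corollary}

For arbitrary groups metrizability is a real restriction. The next theorem gives a negative answer to the general (non-abelian) parts of \cite[Questions 11.3 and 11.4]{SY}. Here $A^{(\N)}$ is the subgroup of finitely supported elements of $A^\N$.

\begin{theorem}\label{thm:example}
If $A$ is a non-trivial finite group with trivial centre, then $A^\N/A^{(\N)}$ admits an ASSGP group topology but no metrizable SSGP group topology.
\end{theorem}

Section~\ref{sec:AH} lists the facts on acylindrically hyperbolic groups that we use. In Section~\ref{sec:cosets} we attach to every group element a finite sequence of cosets which behaves like a reduced word, and in Section~\ref{sec:aux} we compute this sequence for certain products. Section~\ref{sec:subst} contains the main step, Lemma~\ref{lem:main}, which supplies a substitute for unused generators: elements that can be sent to arbitrary values by a large family of maps, almost all of which respect any given product. The norms are built in Section~\ref{sec:norm}, and Theorems \ref{thm:free}--\ref{thm:conj} and Corollary~\ref{cor:class} are proved in Section~\ref{sec:proofs}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, and Section~\ref{sec:questions} records what remains open.

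Several ingredients come from earlier work. The idea of making $z_1,\dots,z_{k-1}$ and one further word generate small subgroups is from \cite[Lemma 7.3]{SY}, and the words used for (C) follow \cite{Y}. Section~\ref{sec:cosets} adapts the separating cosets of Hull and Osin \cite{HO1} to the language of projections from \cite{BBF,BBFS}. The maps of Section~\ref{sec:subst} are relatives of the counting quasimorphisms of Brooks \cite{Br} and of the word replacement maps of Hartnick and Schweitzer \cite{HS}. The use of hypergraphs of large girth and chromatic number is a standard device of Ramsey theory; see \cite{NR}. Extremely amenable invariant metrics on countable abelian groups were obtained by Melleray and Tsankov \cite{MT}.

\section{Acylindrically hyperbolic groups}\label{sec:AH}

An isometric action on a metric space is \emph{acylindrical} if for each $\varepsilon>0$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both points by at most $\varepsilon$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a geodesic Gromov hyperbolic space \cite{O}. The finite radical exists by \cite[Theorem 2.24]{DGO}.

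\begin{fact}[\cite{Hull}; see also {\cite[Section 2.3]{HO2}}]\label{fact:radical}
If $G$ is acylindrically hyperbolic, then $G/K(G)$ is acylindrically hyperbolic and has trivial finite radical.
\end{fact}

Let $H$ be a subgroup of a group $Q$, and let $X$ be a symmetric generating set of $Q$. Let $\Gamma$ be the Cayley graph of $Q$ over the disjoint union of the alphabets $X$ and $H\setminus\{e\}$, and let $d$ be its path metric. A \emph{coset} will mean a left coset of $H$. For a coset $Y$, a \emph{$Y$-edge} is an edge with both ends in $Y$ whose label comes from the alphabet $H\setminus\{e\}$. Any two distinct points of $Y$ are joined by a $Y$-edge.

For $y,y'\in Y$, let $\hd(y,y')$ be the least length of a path from $y$ to $y'$ without $Y$-edges. This number is finite because $X$ generates $Q$. Thus $\hd$ is a metric on each coset, and it is preserved by left translations. We put $\ell(h)=\hd(e,h)$ for $h\in H$, and note that $\ell(h^{-1})=\ell(h)$ and $\ell(hh')\le\ell(h)+\ell(h')$.

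\begin{fact}\label{fact:HE}
Let $Q$ be acylindrically hyperbolic with trivial finite radical. Then there are an infinite cyclic subgroup $H=\grp{t}$, a symmetric generating set $X$ containing $t$, and an integer $C\ge1$ such that:
\begin{itemize}
\item[(H1)] $H\ne Q$, and $H\cap aHa^{-1}=\{e\}$ for all $a\in Q\setminus H$;
\item[(H2)] for each $r$, the set $\{h\in H:\ell(h)\le r\}$ is finite;
\item[(H3)] if a closed path in $\Gamma$ consists of a $Y$-edge with ends $y,y'$ and at most three geodesics without $Y$-edges, then $\hd(y,y')\le C$.
\end{itemize}
\end{fact}

Indeed, by \cite[Theorem 1.2]{O} and \cite[Theorem 2.24(c)]{DGO}, $Q$ has an infinite cyclic subgroup $H$ which is hyperbolically embedded with respect to some symmetric set $X$. One may add $t^{\pm1}$ to $X$ by \cite[Corollary 4.27]{DGO}. Item (H2) is part of the definition of a hyperbolically embedded subgroup. Item (H1) follows from \cite[Proposition 4.33]{DGO}, as $H$ is torsion-free and $Q$ is not cyclic. Item (H3) is the bound on isolated components of geodesic polygons \cite[Lemma 2.4]{HO1}.

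\begin{remark}
For a non-abelian free group, Fact~\ref{fact:HE} is elementary. Let $X$ consist of a basis and its inverses, and let $t\in X$. Then $\ell(t^n)=|n|$, and (H3) holds with $C=3$: a path leaving a coset $Y$ can return to it only through the same vertex, and a geodesic has at most one edge with both ends in $Y$.
\end{remark}

In Sections \ref{sec:cosets}--\ref{sec:norm}, the objects $Q$, $H=\grp{t}$, $X$ and $C$ are as in Fact~\ref{fact:HE}.

\section{Separating cosets}\label{sec:cosets}

For a coset $Y$ and $x\in Q$, let $\pi_Y(x)$ be the set of points of $Y$ which are $d$-nearest to $x$. For $x,y\in Q$, let $d_Y(x,y)$ be the $\hd$-diameter of $\pi_Y(x)\cup\pi_Y(y)$. The function $d_Y$ is symmetric, satisfies the triangle inequality and agrees with $\hd$ on $Y$. Moreover, $d_{gY}(gx,gy)=d_Y(x,y)$ for all $g\in Q$.

Item (iii) of the next lemma is a form of Behrstock's inequality; compare \cite{BBF}.

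\begin{lemma}\label{lem:basic}
Let $Y$ be a coset and $x,y\in Q$.
\begin{itemize}
\item[(i)] If some geodesic from $x$ to $y$ has no $Y$-edge, then $d_Y(x,y)\le C$. In particular, this holds when $x=y$, and when $x,y$ lie in a common coset other than $Y$.
\item[(ii)] A geodesic from $x$ to $y$ has at most one $Y$-edge. If it has one, then this edge is preceded by exactly $d(x,Y)$ edges and followed by exactly $d(Y,y)$ edges.
\item[(iii)] If $W\ne Y$ is a coset and $d_Y(x,w)>2C$ for some $w\in W$, then $d(x,Y)<d(x,W)$ and $d_W(x,y')\le2C$ for all $y'\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$ be distinct. Geodesics from $p$ to $x$ and from $y$ to $q$ have only one vertex in $Y$, hence no $Y$-edges. Together with the given geodesic and a $Y$-edge from $q$ to $p$ they form a closed path, so $\hd(p,q)\le C$ by (H3). The same argument with $y=x$ bounds the diameter of $\pi_Y(x)$, and likewise that of $\pi_Y(y)$.

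(ii) As $Y$ has $d$-diameter $1$, a geodesic has at most two vertices in $Y$. If it has a $Y$-edge from $p$ to $q$, then
$$
d(x,y)=d(x,p)+1+d(q,y)\ge d(x,Y)+1+d(Y,y)\ge d(x,y).
$$

(iii) Take $w'\in\pi_W(x)$. By (i), $d_Y(w,w')\le C$, so $d_Y(x,w')>C$. By (i) again, a geodesic from $x$ to $w'$ has a $Y$-edge. Let $p$ be the first vertex of this edge. Then $d(x,Y)\le d(x,p)<d(x,W)$. The part of the geodesic from $x$ to $p$ misses $W$, so (i) gives $d_W(x,y')\le d_W(x,p)+d_W(p,y')\le2C$ for $y'\in Y$.
\end{proof}

By item (i), all the numbers $d_Y(x,y)$ are finite, and for fixed $x,y$ only finitely many of them exceed $C$. This justifies the following definition.

\begin{definition}
\begin{itemize}
\item[(i)] The \emph{depth} of $g\in Q$ is the integer $\delta(g)=\max_Y d_Y(e,g)$.
\item[(ii)] For $\theta\ge2C$ and $x,y\in Q$, we denote by $S_\theta(x,y)$ the finite sequence of all cosets $Y$ with $d_Y(x,y)>\theta$, arranged by increasing $d(x,Y)$.
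\end{itemize}
\end{definition}

Clearly,
\begin{equation}\label{eq:depth}
\delta(g^{-1})=\delta(g),\qquad\delta(gg')\le\delta(g)+\delta(g'),\qquad\delta(e)\le C,\qquad\delta(t)\le C,
\end{equation}
where the last inequality holds because $t\in X$. By Lemma~\ref{lem:basic}, each geodesic from $x$ to $y$ has a $Y$-edge for every term $Y$ of $S_\theta(x,y)$, and it traverses these edges in the order of the sequence. In particular, the numbers $d(x,Y)$ are pairwise distinct. Writing $\rev{S}$ for the reverse of a sequence $S$, we have
\begin{equation}\label{eq:S}
S_\theta(y,x)=\rev{S_\theta(x,y)}\quad\text{and}\quad S_\theta(gx,gy)=gS_\theta(x,y).
\end{equation}

The next lemma is a variant of \cite[Lemma 3.9]{HO1}, and its proof follows the same idea. What matters for us is that the bound does not depend on $\theta$. Juxtaposition of sequences denotes concatenation.

\begin{lemma}\label{lem:tripod}
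Let $\theta\ge2C$ and $x,y,z\in Q$. There are sequences $A_x,A_y,A_z$, and sequences $E_1,E_2,E_3$ of length at most $2$, such that
$$
S_\theta(x,y)=A_xE_1\rev{A_y},\qquad S_\theta(y,z)=A_yE_2\rev{A_z},\qquad S_\theta(x,z)=A_xE_3\rev{A_z}.
$$
\end{lemma}

\begin{proof}
We begin with a statement about arbitrary points $x,y$.

\begin{claim}\label{cl:exact}
Let $Y,W$ be cosets with $d_W(x,y)>C$ and $d(x,Y)<d(x,W)$. If some geodesic from $x$ to $y$ has a $Y$-edge, then $\pi_Y(y)$ is the set of points of $Y$ nearest to $W$.
\end{claim}

\begin{proof}
Take $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$. We have $d(x,y)=d(x,p)+1+d(q,y)$ by Lemma~\ref{lem:basic}(ii). Hence $p\neq q$, and some geodesic from $x$ to $y$ contains a $Y$-edge from $p$ to $q$. This geodesic has a $W$-edge, which comes after the $Y$-edge because $d(x,Y)<d(x,W)$. Applying Lemma~\ref{lem:basic}(ii) to its part from $q$ to $y$, we get, for every $q'\in Y$,
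$$
d(q',W)+1+d(W,y)\ge d(q',y)\ge d(q,y)=d(q,W)+1+d(W,y).
$$
So $q$ is nearest to $W$. Conversely, if $q'$ is nearest to $W$, then both inequalities are equalities, and $q'\in\pi_Y(y)$.
\end{proof}

Let $T_x$ be the finite set of cosets $W$ with $d_W(x,y)>C$ and $d_W(x,z)>C$. If $T_x=\emptyset$, let $A_x$ be empty. Otherwise, let $W_x$ be the unique member of $T_x$ farthest from $x$, and let $A_x$ be the initial segment of $S_\theta(x,y)$ formed by its terms $Y$ with $d(x,Y)<d(x,W_x)$.

Let $Y$ be a term of $A_x$. The part of a geodesic from $x$ to $y$ preceding its $W_x$-edge is a shortest path from $x$ to $W_x$, and it has a $Y$-edge. Since $d(x,z)=d(x,W_x)+1+d(W_x,z)$, this path extends to a geodesic from $x$ to $z$. Claim~\ref{cl:exact} therefore applies to both $y$ and $z$, and gives
\begin{equation}\label{eq:same}
\pi_Y(y)=\pi_Y(z)\quad\text{for all terms $Y$ of }A_x.
\end{equation}
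Thus $d_Y(x,z)=d_Y(x,y)>\theta$. The same argument works with $y$ and $z$ interchanged, so $A_x$ is also the initial segment of $S_\theta(x,z)$ formed by its terms closer to $x$ than $W_x$. Define $T_y,W_y,A_y$ and $T_z,W_z,A_z$ in the same way.

Now $A_x$ is an initial segment and $\rev{A_y}$ is a final segment of $S_\theta(x,y)$. A common term $Y$ would satisfy $\pi_Y(x)=\pi_Y(z)=\pi_Y(y)$ by \eqref{eq:same} and its analogue for $A_y$, so that $d_Y(x,y)\le C$, which is false. Hence these segments are disjoint.

Finally, each term $Y$ of $S_\theta(x,y)$ satisfies $d_Y(x,z)+d_Y(z,y)>2C$, so it lies in $T_x\cup T_y$. Therefore $Y$ is a term of $A_x$ or of $A_y$, or else it equals $W_x$ or $W_y$. This proves the first equality, and the other two follow by symmetry.
\end{proof}

\section{Two auxiliary lemmas}\label{sec:aux}

For cosets $Y,W,Y'$ we put
$$
\lambda(Y,W,Y')=\sup\{d_W(y,y'):y\in Y,\ y'\in Y'\}.
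$$
This quantity is unchanged when the triple is translated or reversed.

\begin{lemma}\label{lem:word}
Let $R\ge C$, $\theta\ge5R$ and $m\ge1$. Suppose that $w=b_0h_1b_1\cdots h_mb_m\in Q$, where
\begin{itemize}
\item[(a)] $\delta(b_j)\le R$ for $0\le j\le m$, and $b_j\notin H$ for $0<j<m$;
\item[(b)] $h_j\in H$ and $\ell(h_j)>\theta+6R$ for $1\le j\le m$.
\end{itemize}
Let $Y_j=b_0h_1b_1\cdots h_{j-1}b_{j-1}H$ for $1\le j\le m$. Then:
\begin{itemize}
\item[(i)] $S_\theta(e,w)=(Y_1,\dots,Y_m)$;
\item[(ii)] $\delta(w)\le\max_j\ell(h_j)+6R$;
\item[(iii)] $|\lambda(Y_{j-1},Y_j,Y_{j+1})-\ell(h_j)|\le4R$ for $1<j<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q_0=e$, $p_{j+1}=q_jb_j$ and $q_j=p_jh_j$, so that $p_{m+1}=w$. For $1\le j\le m$ we have $p_j,q_j\in Y_j$ and $d_{Y_j}(p_j,q_j)=\ell(h_j)$. By (a), consecutive cosets $Y_j$ are distinct, and
\begin{equation}\label{eq:gap}
d_Y(q_j,p_{j+1})\le R\quad\text{for all cosets $Y$ and }0\le j\le m.
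\end{equation}

We show by induction that $d_{Y_j}(e,p_j)\le3R$. For $j=1$ this follows from \eqref{eq:gap}. If it holds for some $j<m$, then
$$
d_{Y_j}(e,p_{j+1})\ge\ell(h_j)-3R-R>2C.
$$
Lemma~\ref{lem:basic}(iii) gives $d(e,Y_j)<d(e,Y_{j+1})$ and $d_{Y_{j+1}}(e,q_j)\le2C$. So $d_{Y_{j+1}}(e,p_{j+1})\le3R$ by \eqref{eq:gap}. The same induction, started from $w$, gives $d_{Y_j}(q_j,w)\le3R$. We have proved that
\begin{equation}\label{eq:marked}
d(e,Y_1)<\dots<d(e,Y_m)\quad\text{and}\quad|d_{Y_j}(e,w)-\ell(h_j)|\le6R\ \text{ for all }j.
\end{equation}
In particular, $d_{Y_j}(e,w)>\theta$ for all $j$.

Let $Y$ be a coset different from all $Y_j$, and let $\gamma$ be a geodesic from $e$ to $w$. If $\gamma$ has no $Y$-edge, then $d_Y(e,w)\le C$. Suppose that it has one. Let $p_j'$ and $q_j'$ be the first and last vertex of the $Y_j$-edge of $\gamma$, and put $q_0'=e$ and $p_{m+1}'=w$. The unique $Y$-edge of $\gamma$ lies between $q_j'$ and $p_{j+1}'$ for some $j$. Lemma~\ref{lem:basic}(i) and \eqref{eq:gap} now yield
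$$
d_Y(e,w)\le d_Y(e,q_j')+d_Y(q_j',q_j)+d_Y(q_j,p_{j+1})+d_Y(p_{j+1},p_{j+1}')+d_Y(p_{j+1}',w)\le4C+R\le5R.
$$
Together with \eqref{eq:marked}, this proves (i) and (ii).

For (iii), let $y\in Y_{j-1}$ and $y'\in Y_{j+1}$. Then $d_{Y_j}(y,p_j)\le d_{Y_j}(y,q_{j-1})+R\le2R$, and similarly $d_{Y_j}(q_j,y')\le2R$. Hence $|d_{Y_j}(y,y')-\ell(h_j)|\le4R$.
\end{proof}

\begin{lemma}\label{lem:tags}
Every non-trivial normal subgroup $N$ of $Q$ meets $|Q|$ many double cosets of $H$.
\end{lemma}

\begin{proof}
By (H1), there is $a\in N\setminus H$. Let $R=\max\{C,\delta(a)\}$ and $\theta=5R$. Use (H2) to choose $h\in H$ with $\ell(h)>11R$, and put $w=ahah^{-1}\in N$. By Lemma~\ref{lem:word}, for $n\ge1$ the sequence $S_\theta(e,w^n)$ consists of $2n$ cosets, all contained in the countable subgroup $Q_0=\grp{a,t}$. In particular, $d(e,w^n)\ge2n$. Since $d(e,\cdot)$ is bounded on each double coset, $N$ meets infinitely many of them. This suffices if $Q$ is countable.

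Suppose that $Q$ is uncountable, and let $z$ commute with $w$. Apply Lemma~\ref{lem:tripod} to the triples $(e,w^n,z)$ and $(z,w^n,zw^n)$. It shows that all but at most four terms of $S_\theta(e,w^n)$ occur in one of
$$
S_\theta(e,z),\qquad S_\theta(z,zw^n)=zS_\theta(e,w^n),\qquad S_\theta(zw^n,w^n)=w^nS_\theta(z,e).
$$
The lengths of the first and third sequences do not depend on $n$. So, for large $n$, the sequences $S_\theta(e,w^n)$ and $zS_\theta(e,w^n)$ have a common term, which forces $z\in Q_0$. Thus $w$ has a countable centralizer, and hence $|Q|$ many conjugates. They lie in $N$, and double cosets of $H$ are countable.
\end{proof}

\section{Substitution maps}\label{sec:subst}

In this section and the next, $G$ is a group with a central subgroup $Z$ such that $G/Z=Q$. We fix a preimage of $t$ in $G$ and denote it again by $t$. The full preimage of $H$ is denoted by $\tH$. The group $G$ acts on cosets through $Q$, and the functions $\delta$, $\ell$ and $S_\theta$ are applied to elements of $G$ through their images in $Q$. By (H1), an element of $G$ fixing two distinct cosets belongs to $Z$.

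\begin{lemma}\label{lem:main}
Let $n\ge C$, $\theta\ge10n$ and $L\ge1$ be integers. Let $A\subseteq G\setminus\tH$ be a set of elements of depth at most $n$ which lie in pairwise distinct double cosets of $\tH$. Then one can choose elements $u_{a,j}$ of the normal closure of $a$ in $G$, for $a\in A$ and $1\le j\le n$, so that \textup{(i)} and \textup{(ii)} below hold. Here a \emph{positive word} is a product
\begin{equation}\label{eq:positive}
w=g_1u_{a,j_1}g_2u_{a,j_2}\cdots g_pu_{a,j_p}
\end{equation}
in which $p\ge1$, $a\in A$, and the elements $g_l\in G$ satisfy $\delta(g_l)\le n$ and $g_la\notin\tH$.
\begin{itemize}
\item[(i)] The depths of positive words have a common finite bound.
\item[(ii)] Let $G^*$ be a group containing $G$ in which $Z$ is central, and let $c_{a,j}\in G^*$ be arbitrary. Then there are maps $\Phi_1,\dots,\Phi_L:G\to G^*$ such that:
\begin{itemize}
\item[($\Phi$1)] $\Phi_i(g^{-1})=\Phi_i(g)^{-1}$ for all $g$ and $i$;
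\item[($\Phi$2)] for any $g,g'\in G$, the equality $\Phi_i(gg')=\Phi_i(g)\Phi_i(g')$ fails for at most $15$ indices $i$;
\item[($\Phi$3)] $\Phi_i(g)=g$ for all $i$ whenever $\delta(g)\le\theta$;
\item[($\Phi$4)] $\Phi_i(w)=g_1c_{a,j_1}g_2c_{a,j_2}\cdots g_pc_{a,j_p}$ for all $i$ and every positive word \eqref{eq:positive}.
\end{itemize}
\end{itemize}
\end{lemma}

Note that each $u_{a,j}$ is itself a positive word, with $p=1$ and $g_1=e$.

\begin{proof}
Put $R=2n$ and $S=S_\theta$. We choose $h_{j,i}\in\grp{t}$, for $1\le j\le n$ and $0\le i\le L+2$, so that:
\begin{itemize}
\item[(a)] $\ell(h_{j,i})>\theta+6R$;
\item[(b)] $|\ell(h_{j,i})-\ell(h_{j',i'})|>8R$ whenever $1\le i\le L+1$ and $(j',i')\ne(j,i)$;
\item[(c)] $h_{j,0}h_{j,1}\cdots h_{j,L+2}=e$.
\end{itemize}
To do this, first choose the elements with $1\le i\le L+1$, using (H2). Then define $h_{j,L+2}$ by (c), after taking $\ell(h_{j,0})$ so large that both $\ell(h_{j,0})$ and $\ell(h_{j,L+2})$ exceed all the lengths from the first step by more than $8R$. Set
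$$
u_{a,j}=a\,h_{j,0}\,a\,h_{j,1}\cdots a\,h_{j,L+2}.
$$
By (c), this element lies in the normal closure of $a$.

The image in $Q$ of a positive word satisfies the hypotheses of Lemma~\ref{lem:word}. Its letters from $H$ are the $h_{j,i}$, the last of its other letters is $e$, and the remaining ones are of the form $g_la$ or $a$. Thus (i) follows from Lemma~\ref{lem:word}(ii).

We turn to (ii). Write $S(e,u_{a,j})=(Y_{a,j,0},\dots,Y_{a,j,L+2})$, and consider the quadruples
$$
P_{a,j,i}=(Y_{a,j,i-1},Y_{a,j,i},Y_{a,j,i+1},Y_{a,j,i+2})\qquad(1\le i\le L).
$$
The \emph{signature} of a quadruple $(W_1,W_2,W_3,W_4)$ of cosets is the pair $(\lambda(W_1,W_2,W_3),\lambda(W_2,W_3,W_4))$. Translation preserves the signature, and reversal swaps its entries. By Lemma~\ref{lem:word}(iii), the signature of $P_{a,j,i}$ differs from $(\ell(h_{j,i}),\ell(h_{j,i+1}))$ by at most $4R$ in each entry.

\begin{claim}\label{cl:orbits}
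The quadruples $P_{a,j,i}$ and $\rev{P_{a,j,i}}$ lie in pairwise distinct $G$-orbits, and each of them has stabilizer $Z$.
\end{claim}

\begin{proof}
If $P_{a,j,i}$ is a translate of $\rev{P_{a',j',i'}}$, then comparing signatures and using (b) we get $i=i'+1$ and $i+1=i'$, which is absurd. If it is a translate of $P_{a',j',i'}$, then $(j,i)=(j',i')$ for the same reason. The two middle terms of $P_{a,j,i}$ form a translate of $(H,aH)$. So in the latter case $(H,a'H)$ is a translate of $(H,aH)$, whence $a'\in\tH a\tH$ and $a'=a$. Finally, $H\ne aH$, so the stabilizers equal $Z$.
\end{proof}

For $1\le i\le L$, define a function $\omega_i$ from quadruples of cosets to $G^*$ by
$$
\omega_i(fP_{a,j,i})=f\,c_{a,j}u_{a,j}^{-1}f^{-1},\qquad
\omega_i(f\rev{P_{a,j,i}})=\omega_i(fP_{a,j,i})^{-1}\qquad(f\in G,\ a\in A,\ 1\le j\le n),
$$
and by $\omega_i(P)=e$ for all other quadruples $P$. This is well defined by Claim~\ref{cl:orbits}, since $Z$ is central in $G^*$. The claim also shows that, for a given $P$, there is at most one $i$ with $\omega_i(P)\ne e$.

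A \emph{window} of a finite sequence $T$ of cosets is a quadruple of consecutive terms of $T$. Let $\Omega_i(T)$ be the product of the values of $\omega_i$ on the windows of $T$, taken from left to right; the empty product is $e$. Then
\begin{equation}\label{eq:Omega}
\Omega_i(\rev{T})=\Omega_i(T)^{-1}\quad\text{and}\quad\Omega_i(fT)=f\,\Omega_i(T)f^{-1}\ \text{ for }f\in G.
\end{equation}
We define
$$
\Phi_i(g)=\Omega_i(S(e,g))\,g.
$$

($\Phi$1) By \eqref{eq:S}, $S(e,g^{-1})=g^{-1}\rev{S(e,g)}$. So $\Phi_i(g^{-1})=g^{-1}\Omega_i(S(e,g))^{-1}=\Phi_i(g)^{-1}$.

($\Phi$2) Let $x=e$, $y=g$ and $z=gg'$. By \eqref{eq:S} and \eqref{eq:Omega},
$$
\Phi_i(g)\Phi_i(g')=\Omega_i(S(x,y))\,\Omega_i(S(y,z))\,gg'.
$$
Apply Lemma~\ref{lem:tripod}. At most five windows of $S(x,y)=A_xE_1\rev{A_y}$ lie neither in $A_x$ nor in $\rev{A_y}$, and the same is true for the other two sequences. For all but at most $15$ indices $i$, the function $\omega_i$ takes the value $e$ on all these exceptional windows. For such $i$,
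$$
\Omega_i(S(x,y))\,\Omega_i(S(y,z))=\Omega_i(A_x)\Omega_i(A_y)^{-1}\Omega_i(A_y)\Omega_i(A_z)^{-1}=\Omega_i(S(x,z)),
$$
and so $\Phi_i(g)\Phi_i(g')=\Phi_i(gg')$.

($\Phi$3) If $\delta(g)\le\theta$, then $S(e,g)$ is empty.

($\Phi$4) Let $w$ be as in \eqref{eq:positive}, and let $f_l=g_1u_{a,j_1}\cdots u_{a,j_{l-1}}g_l$. By Lemma~\ref{lem:word}(i), $S(e,w)$ is the concatenation of the sequences $f_lS(e,u_{a,j_l})$ for $l=1,\dots,p$. Give the term $f_lY_{a,j_l,r}$ the index $(j_l,r)$.

Consider a window of $S(e,w)$ which is a translate of some $P_{a',j,i}$ or of its reverse. By Lemma~\ref{lem:word}(iii) and (b), its two middle terms have the indices $(j,i),(j,i+1)$ in the first case, and $(j,i+1),(j,i)$ in the second. The second case is impossible, because a term of index $(j,i+1)$ is followed by one of index $(j,i+2)$. In the first case the window is $f_lP_{a,j_l,i}$ for some $l$. Hence
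$$
\Phi_i(w)=\Bigl(\prod_{l=1}^p f_l\,c_{a,j_l}u_{a,j_l}^{-1}f_l^{-1}\Bigr)w.
$$
Since $f_1=g_1$, $f_l^{-1}f_{l+1}=u_{a,j_l}g_{l+1}$ and $f_p^{-1}w=u_{a,j_p}$, the right-hand side equals $g_1c_{a,j_1}\cdots g_pc_{a,j_p}$.
\end{proof}

\section{Construction of the norm}\label{sec:norm}

Assume from now on that $|Z|\le|Q|$, so that $|G|=|Q|$. We treat two settings at once. Each of them specifies a group $G^*$ containing $G$ and a function $\kappa:G\to[1,\infty)$.

\smallskip
\emph{Setting 1} (for Theorem~\ref{thm:main}). Here $G^*=G$, and $\kappa(f)=1$ for all $f$.

\emph{Setting 2} (for Theorem~\ref{thm:conj}). Here $Z=\{e\}$, and $G^*$ is a group containing $G$ in which any two elements of $G$ of the same order are conjugate; such a group exists by \cite{HNN}. We put $\kappa(e)=1$, and $\kappa(f)=1+\delta(f)$ for $f\ne e$.
\smallskip

In both settings $Z$ is central in $G^*$, and $\kappa(ff')\le\kappa(f)\kappa(f')$ by \eqref{eq:depth}.

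\begin{fact}[Erd\H os and Hajnal \cite{EH}]\label{fact:EH}
For all integers $r,k\ge2$ there are a finite set $V$ and a family $\mathscr B$ of $r$-element subsets of $V$ with the following properties. Every colouring of $V$ with $k$ colours is constant on some $B\in\mathscr B$. The bipartite graph joining each $B\in\mathscr B$ to its elements has no cycle of length less than $k$.
\end{fact}

\begin{definition}\label{def:task}
A \emph{task} $\tau$ is a tuple of one of the three types below; in each type $k=k(\tau)\ge2$ is an integer. With $\tau$ we associate a normal subgroup $N_\tau$ of $G$, finitely many \emph{variables}, finitely many \emph{coefficients} from $G$, and a set $\mathscr W_\tau$ of words in these variables and coefficients.
\begin{itemize}
\item[(I)] $\tau=(g,b,k)$, where $g\in G$ and $b\in G\setminus Z$. The subgroup $N_\tau$ is the normal closure of $b$. The variables are $z_1,\dots,z_{k-1}$, the coefficient is $g$, and $\mathscr W_\tau$ consists of all positive powers of the $k$ words
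$$
z_1,\ \dots,\ z_{k-1},\ g^{-1}z_1z_2\cdots z_{k-1}.
$$
\item[(II)] $\tau=(D,k)$, where $D$ is a finite subset of $G$ with $|D|\ge2$. Fix $V$ and $\mathscr B$ as in Fact~\ref{fact:EH} for $r=|D|$ and $k$. For each $B\in\mathscr B$, fix a bijection $f\mapsto v(B,f)$ from $D$ onto $B$. We let $N_\tau=G$. The variables are $z_v$ $(v\in V)$ and $z_B$ $(B\in\mathscr B)$, the coefficients are the elements of $D$, and
$$
\mathscr W_\tau=\{f\,z_B\,z_{v(B,f)}^{-1}:B\in\mathscr B,\ f\in D\}.
$$
\item[(III)] (Only in Setting 2.) $\tau=(g,g',k)$, where $g,g'\in G$ have the same order. We let $N_\tau=G$. The variable is $z_1$, the coefficients are $g$ and $g'$, and $\mathscr W_\tau=\{z_1gz_1^{-1}(g')^{-1}\}$.
\end{itemize}
Tasks of different types are regarded as different. We number the variables of each task as $z_1,\dots,z_{m(\tau)}$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Given fewer than $k(\tau)$ words from $\mathscr W_\tau$, one can assign values in $G^*$ to the variables so that all these words take the value $e$.
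\end{lemma}

\begin{proof}
(I) Among the $k$ listed words there is one of which no power was chosen. If it is the last one, assign $e$ to all variables. If it is $z_j$, assign $g$ to $z_j$ and $e$ to the other variables.

(II) The words of $\mathscr W_\tau$ correspond to the edges of the bipartite graph in Fact~\ref{fact:EH}, and fewer than $k$ edges form a forest. Assign $e$ to one vertex in each component of this forest, and solve the equations $z_{v(B,f)}=fz_B$ successively along its edges. Assign $e$ to any remaining variables.

(III) This follows from the choice of $G^*$.
\end{proof}

There are $|Q|$ tasks. Well-order them in order type $|Q|$, and choose by transfinite induction elements $a_\tau\in N_\tau\setminus\tH$ so that:
\begin{itemize}
\item the double cosets $\tH a_\tau\tH$ are pairwise distinct;
\item $g^{-1}a_\tau\notin\tH$ whenever $\tau=(g,b,k)$ has type (I).
\end{itemize}
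At each step fewer than $|Q|$ double cosets have to be avoided. The image of $N_\tau$ in $Q$ is a non-trivial normal subgroup, so Lemma~\ref{lem:tags} allows the choice.

The \emph{rank} of $\tau$ is the least integer $n\ge C$ which is an upper bound for $k(\tau)$, $m(\tau)$, $\delta(a_\tau)$ and the depths of the coefficients of $\tau$.

We now define sets $\mathscr S_{C-1}\subseteq\mathscr S_C\subseteq\cdots$ of pairs $(s,k)$, where $s\in G$ and $k\ge2$ is an integer, so that
\begin{equation}\label{eq:IH}
k\le n\ \text{ for all }(s,k)\in\mathscr S_n,\qquad\text{and}\qquad\{\delta(s):(s,k)\in\mathscr S_n\}\ \text{ is bounded}.
\end{equation}
Put $\mathscr S_{C-1}=\emptyset$. Let $n\ge C$, and suppose that $\mathscr S_{n-1}$ has been defined. Choose an integer $\theta_n\ge10n$ such that $\delta(s)\le\theta_n$ for all $(s,k)\in\mathscr S_{n-1}$. Apply Lemma~\ref{lem:main} with
\begin{equation}\label{eq:stage}
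n,\qquad\theta=\theta_n,\qquad L=90n,\qquad A=\{a_\tau:\tau\text{ has rank }n\}.
\end{equation}
For a task $\tau$ of rank $n$ and $w\in\mathscr W_\tau$, let $w(u)\in G$ be the value of $w$ at $z_j=u_{a_\tau,j}$. Define
$$
\mathscr S_n=\mathscr S_{n-1}\cup\{(w(u),k(\tau)):\tau\text{ has rank }n,\ w\in\mathscr W_\tau\}.
$$
For tasks of type (I), each $w(u)$ is a positive word. For the other types, $w(u)$ is a product of at most four factors, each of which is a coefficient, some $u_{a_\tau,j}$, or an inverse of one of these. So \eqref{eq:IH} follows from Lemma~\ref{lem:main}(i) and \eqref{eq:depth}.

\begin{definition}
A \emph{representation} of $g\in G$ over a set $\mathscr S$ of pairs is a factorization
\begin{equation}\label{eq:rep}
g=\prod_{l=1}^p f_l\,s_l^{\varepsilon_l}f_l^{-1},\qquad p\ge0,\quad f_l\in G,\quad\varepsilon_l=\pm1,\quad(s_l,k_l)\in\mathscr S.
\end{equation}
Its \emph{cost} is $\sum_{l=1}^p\kappa(f_l)/k_l$. We let $\|g\|_n$ be the infimum of the set consisting of $1$ and the costs of all representations of $g$ over $\mathscr S_n$. We define $\|g\|$ in the same way from $\bigcup_n\mathscr S_n$, so that $\|g\|=\inf_n\|g\|_n$.
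\end{definition}

\begin{lemma}\label{lem:stable}
If $n\ge C$ and $\delta(g)\le n$, then $\|g\|_n=\|g\|_{n-1}$.
\end{lemma}

\begin{proof}
Clearly $\|g\|_n\le\|g\|_{n-1}\le1$. So it suffices to convert a representation \eqref{eq:rep} over $\mathscr S_n$, of cost less than $1$, into a representation over $\mathscr S_{n-1}$ of no greater cost. As $k_l\le n$, we have $p<n$ and $\kappa(f_l)<n$ for all $l$.

Call $l$ \emph{old} if $(s_l,k_l)\in\mathscr S_{n-1}$, and \emph{new} otherwise. For each new $l$, fix a task $\tau_l$ of rank $n$ and a word $w_l\in\mathscr W_{\tau_l}$ with $s_l=w_l(u)$ and $k_l=k(\tau_l)$. Since the cost is less than $1$, a given task $\tau$ equals $\tau_l$ for fewer than $k(\tau)$ values of $l$. Different tasks have different elements $a_\tau$. So Lemma~\ref{lem:sparse} provides elements $c_{a,j}\in G^*$ such that, for every new $l$, the word $w_l$ takes the value $e$ at $z_j=c_{a_{\tau_l},j}$. Let $\Phi_1,\dots,\Phi_L$ be the maps given by Lemma~\ref{lem:main}(ii) for these elements and the data \eqref{eq:stage}.

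Let $l$ be new. If $\tau_l$ has type (I), then $\Phi_i(s_l)=e$ for all $i$ by ($\Phi$4). Otherwise $s_l$ is a product of at most four factors as described above. Every $\Phi_i$ fixes the coefficients by ($\Phi$3), and it sends $u_{a,j}$ to $c_{a,j}$ by ($\Phi$4). So ($\Phi$1) and ($\Phi$2) give $\Phi_i(s_l)=e$ for all but at most $45$ indices $i$.

Next, the right-hand side of \eqref{eq:rep} has $3p$ factors. By ($\Phi$1) and ($\Phi$2),
\begin{equation}\label{eq:image}
\Phi_i(g)=\prod_{l=1}^p\Phi_i(f_l)\,\Phi_i(s_l)^{\varepsilon_l}\,\Phi_i(f_l)^{-1}
\end{equation}
for all but at most $45p$ indices $i$. In total at most $90p<L$ indices have been excluded. Hence there is $i$ for which \eqref{eq:image} holds and $\Phi_i(s_l)=e$ for all new $l$.

By ($\Phi$3) and the choice of $\theta_n$, the map $\Phi_i$ fixes $g$ and every $s_l$ with $l$ old. Therefore
\begin{equation}\label{eq:old}
g=\prod_{l\text{ old}}\Phi_i(f_l)\,s_l^{\varepsilon_l}\,\Phi_i(f_l)^{-1}.
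\end{equation}
In Setting 1 we have $\Phi_i(f_l)\in G$, and $\kappa$ is constant. In Setting 2 the inequality $\kappa(f_l)<n$ gives $\delta(f_l)\le n$, so $\Phi_i(f_l)=f_l$ by ($\Phi$3). In both settings, \eqref{eq:old} is a representation over $\mathscr S_{n-1}$ whose cost does not exceed that of \eqref{eq:rep}.
\end{proof}

\begin{lemma}\label{lem:norm}
The function $\|\cdot\|$ is a norm on $G$ with maximal value $1$, and it is invariant in Setting~1. Moreover, $\|w(u)\|\le1/k(\tau)$ for every task $\tau$ and every $w\in\mathscr W_\tau$.
\end{lemma}

\begin{proof}
The last assertion holds because $\kappa(e)=1$. Inverting, concatenating and conjugating representations, we see that
$$
\|e\|=0,\qquad\|x^{-1}\|=\|x\|,\qquad\|xy\|\le\|x\|+\|y\|,\qquad\|fxf^{-1}\|\le\kappa(f)\|x\|.
$$
So the balls about $e$ satisfy the axioms for a neighbourhood base of a topology making the group operations continuous. In Setting 1 the last inequality gives invariance.

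Let $g\ne e$ and $n=\max\{C,\delta(g)\}$. Lemma~\ref{lem:stable} shows that $\|g\|=\|g\|_n$. Every non-empty representation over $\mathscr S_n$ costs at least $1/n$, so $\|g\|\ge1/n>0$. Finally, $\delta(t)\le C$, so $\|t\|=\|t\|_{C-1}=1$ by the same lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:free}--\ref{thm:conj} and Corollary \ref{cor:class}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:conj}]
We use the norm from Lemma~\ref{lem:norm}, in Setting 1 for the first theorem and in Setting 2 for the second.

(A) Given $g$, $k$ and $N$, pick $b\in N\setminus Z$ and consider the task $\tau=(g,b,k)$ of type (I). For $j<k$, let $g_j=u_{a_\tau,j}$. This element lies in the normal closure of $a_\tau\in N_\tau\subseteq N$. Let $g_k=(g^{-1}g_1\cdots g_{k-1})^{-1}$. Then $g=g_1\cdots g_k$, and all powers of each $g_j$ have norm at most $1/k$ by Lemma~\ref{lem:norm}.

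Taking $N=G$, we see that $G$ is ASSGP. For any $N$ as in (A), the element $g$ is at distance at most $1/k$ from $g_1\cdots g_{k-1}\in N$. As $k$ is arbitrary, $N$ is dense.

(B) Let $G$ act continuously on a non-empty compact Hausdorff space $M$. Let $\sigma$ be a continuous pseudometric on $M$, let $\varepsilon>0$, and let $D\subseteq G$ be finite, with $e\in D$ and $|D|\ge2$. We shall show that the closed set
$$
M(\sigma,\varepsilon,D)=\{x\in M:\sigma(fx,x)\le3\varepsilon\text{ for all }f\in D\}
$$
is non-empty. It then follows that these sets have the finite intersection property, and any point of their intersection is fixed by $G$.

By compactness and continuity of the action, there is $k\ge2$ such that $M$ is covered by $k$ sets $M_1,\dots,M_k$ of $\sigma$-diameter at most $\varepsilon$, and $\sigma(sx,x)\le\varepsilon$ for all $x\in M$ whenever $\|s\|\le1/k$. Consider the task $(D,k)$ of type (II), and let $u_v$ and $u_B$ be the elements substituted for its variables $z_v$ and $z_B$.

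Fix $x_0\in M$. Colour each $v\in V$ by some $j$ with $u_vx_0\in M_j$, and choose $B\in\mathscr B$ on which this colouring is constant. Put $x=u_Bx_0$. For $f\in D$ we have $\|fu_Bu_{v(B,f)}^{-1}\|\le1/k$, and so $\sigma(fx,u_{v(B,f)}x_0)\le\varepsilon$. The points $u_{v(B,f)}x_0$, for $f\in D$, lie in a single set $M_j$. Since $e\in D$, we conclude that $x\in M(\sigma,\varepsilon,D)$.

(C) In Setting 2, the task $(g,g',k)$ of type (III) provides $u\in G$ with $\|ugu^{-1}(g')^{-1}\|\le1/k$. As $k$ is arbitrary, (C) follows. If $G$ is torsion-free, then the closure of each non-trivial conjugacy class contains $G\setminus\{e\}$. It contains $e$ as well, because $G$ is not discrete by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
A non-abelian free group is acylindrically hyperbolic and torsion-free. Apply Theorem~\ref{thm:main} with $Z=\{e\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
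If (i) holds, then Fact~\ref{fact:radical} allows us to apply Theorem~\ref{thm:main} with $Z=K(G)$, and we get (ii). By \eqref{eq:implications}, (ii) implies both (iii) and (iv), and each of these implies (v).

Assume (v). Conjugation defines a homomorphism from $G$ to the finite group $\mathrm{Aut}(K(G))$. Its kernel is the centralizer of $K(G)$, which is closed and of finite index, hence open. So the homomorphism is continuous, and therefore trivial. This gives (i).
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Let $G=A^\N/A^{(\N)}$. We represent elements of $G$ by functions $x:\N\to A$, and write $\supp x=\{n:x(n)\ne e\}$. This set is determined up to a finite set.

\begin{claim}
$G$ admits an ASSGP group topology.
\end{claim}

\begin{proof}
For an infinite set $I\subseteq\N$, put
$$
\nu_I(x)=\limsup_{n\to\infty}\frac{|I\cap\supp x\cap[0,n]|}{|I\cap[0,n]|}.
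$$
Each $\nu_I$ is a symmetric, subadditive, conjugation-invariant function on $G$ vanishing at $e$. If $x\ne e$ and $I=\supp x$, then $\nu_I(x)=1$. So these functions define a Hausdorff group topology on $G$, in which every neighbourhood of $e$ contains a set of the form
$$
U=\{x\in G:\nu_{I_l}(x)\le1/k\text{ for }l=1,\dots,r\}.
$$

Consider the atoms of the finite Boolean algebra of subsets of $\N$ generated by $I_1,\dots,I_r$. List each atom in increasing order, and distribute its elements cyclically among $k$ sets $P_1,\dots,P_k$. These sets partition $\N$, and
$$
|I_l\cap P_j\cap[0,n]|\le|I_l\cap[0,n]|/k+2^r
$$
for all $l,j,n$. Hence the subgroup $G_j$ of elements supported in $P_j$ is contained in $U$. Since $G=G_1\cdots G_k$, the topology is ASSGP.
\end{proof}

\begin{claim}
Every metrizable group topology on $G$ has a proper open subgroup.
\end{claim}

\begin{proof}
Suppose not, and let $U_1\supseteq U_2\supseteq\cdots$ be a base at $e$ of such a topology without proper open subgroups. We choose infinite sets $\N=I_0\supseteq I_1\supseteq\cdots$, together with $x_n\in U_n$ and $a_n\in A\setminus\{e\}$, so that $x_n$ takes the constant value $a_n$ on $I_n$.

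Given $I_{n-1}$, the elements whose support meets $I_{n-1}$ in a finite set form a proper subgroup of $G$. It is not open, so it does not contain $U_n$. Take $x_n\in U_n$ outside this subgroup. As $A$ is finite, $x_n$ takes some value $a_n\ne e$ on an infinite set $I_n\subseteq I_{n-1}$.

Choose an infinite set $J\subseteq\N$ such that $J\setminus I_n$ is finite for all $n$. For $b\in A$, let $b_J\in G$ be the element equal to $b$ on $J$ and to $e$ elsewhere. Some $a\in A\setminus\{e\}$ equals $a_n$ for infinitely many $n$. Since $A$ has trivial centre, there is $b\in A$ with $[a,b]\ne e$. Then $[x_n,b_J]=[a,b]_J\ne e$ for infinitely many $n$. On the other hand, $x_n\to e$ implies $[x_n,b_J]\to e$. This is impossible in a Hausdorff group.
\end{proof}

A proper open subgroup $U$ is closed and contains $\grp{\Cyc(U)}$, so it does not exist in an SSGP group. The two claims therefore prove Theorem~\ref{thm:example}.

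\section{Questions}\label{sec:questions}

Corollary~\ref{cor:class} answers Question~\ref{q:CG} for acylindrically hyperbolic groups only; we have no criterion for arbitrary groups. A natural next case is the following.

\begin{question}
Which groups acting non-elementarily, but not necessarily acylindrically, on a hyperbolic space admit an SSGP group topology?
\end{question}

The bound on $|Z|$ in Theorem~\ref{thm:main} was used only to give each task its own double coset.

\begin{question}
Does Theorem~\ref{thm:main} remain true without the assumption $|Z|\le|G/Z|$?
\end{question}

The proof of Theorem~\ref{thm:example} relies on commutators, so it says nothing about the abelian parts of \cite[Questions 11.3 and 11.4]{SY}, which we restate.

\begin{question}
Does every abelian group with an SSGP (respectively, ASSGP) group topology also have a metrizable one?
\end{question}

\end{document}
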